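\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}

\newcommand{\m}{\mathcal}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\artanh}{artanh}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{remark}{Remark}

\title{Two Upper Bounds on the Sizes of Multiset-Union-Free Families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two families $\m{F}_1,\m{F}_2$ of subsets of an $n$-element set are multiset-union-free if a member of $\m{F}_1$ and a member of $\m{F}_2$ can always be recovered from their multiset union. We prove that such families satisfy $|\m{F}_1||\m{F}_2|\leq 2^{1.4602n}$, and that $|\m{F}_2|\leq 2^{(0.349+o(1))n}$ whenever $|\m{F}_1|=2^{(1-o(1))n}$. This improves the exponent $1.4801$ of Yu and the exponent $0.4177$ of Yu, Anantharam and Chen.
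\end{abstract}

\section{Introduction}\label{sec:intro}

A pair $\m{F}_1,\m{F}_2$ of nonempty families of subsets of $[n]\triangleq\{1,\ldots,n\}$ is called \textit{multiset-union-free} if the multisets $F_1\uplus F_2$, with $F_1\in\m{F}_1$ and $F_2\in\m{F}_2$, are all different. In terms of characteristic vectors, the real sum of a vector from the first family and a vector from the second must determine both summands. Following Ordentlich and Shayevitz~\cite{OS}, we call $(R_1,R_2)$ \textit{admissible} if there are such pairs with $|\m{F}_i|=2^{n(R_i+o(1))}$ as $n\to\infty$. The same objects are known as uniquely decodable code pairs, and the admissible points form the zero-error capacity region of the binary adder channel.

Subadditivity of entropy gives $R_1+R_2\leq\tfrac32$~\cite{Lindstrom}, and for a long time this was improved only near the corners of the region. At $R_1=1$, Urbanke and Li~\cite{UL} obtained $R_2<0.4922$, and Ordentlich and Shayevitz~\cite{OS} obtained $R_2<0.4798$ using a soft form of the Sauer--Perles--Shelah lemma. Austrin, Kaski, Koivisto and Nederlof~\cite{AKKN} then proved $R_2\leq 0.4228+\sqrt{1-R_1}$ by isoperimetric methods, and Yu, Anantharam and Chen~\cite{YAC} lowered the value at $R_1=1$ to $0.4177$. The first bound below $\tfrac32$ on the whole region is due to Zhang~\cite{Zhang}, who combined coordinate projections with a lemma of~\cite{OS} to reach approximately $1.4884$. Iterating the projections led to the best bound known to us:

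\begin{theorem}[Yu~\cite{Yu}]\label{thm:yu}
If $(R_1,R_2)$ is admissible, then $R_1+R_2<1.480064$.
\end{theorem}

We improve both records.

\begin{theorem}\label{thm:main}
If $(R_1,R_2)$ is admissible, then
\begin{align*}
R_1+R_2\leq\min\left\{1.4602,\;\; 1.349+\sqrt{2(1-R_1)\ln 2}\right\}.
\end{align*}
In particular, $R_1=1$ implies $R_2\leq 0.349$.
\end{theorem}

The second term is the smaller one when $R_1\geq 0.992$, and by symmetry it also holds with $R_2$ in place of $R_1$. The value $0.349$ is below the bound $1-1/\log_2 3\approx 0.369$ that Weldon's theorem~\cite{Weldon} gives under the extra assumption that the smaller family is systematic. Table~\ref{tab} collects the bounds. Our proof involves no numerical optimization, only a few evaluations of logarithms.

The known constructions are still far away. The largest sum known to be admissible is about $1.3186$~\cite{Yu}. At $R_1=1$ the value $R_2=\tfrac14$ of Kasami, Lin, Wei and Yamamura~\cite{KLWY} was raised to $0.2563$ by Wiman~\cite{Wiman}.

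\begin{table}[htbp]
\centering
\begin{tabular}{lcc}
\hline
 & $R_2$ at $R_1=1$ & $R_1+R_2$\\
\hline
Entropy bound~\cite{Lindstrom} & $0.5$ & $1.5$\\
Urbanke and Li~\cite{UL} & $0.4922$ & \\
Ordentlich and Shayevitz~\cite{OS} & $0.4798$ & \\
Austrin et al.~\cite{AKKN} & $0.4228$ & \\
Yu, Anantharam and Chen~\cite{YAC} & $0.4177$ & \\
Zhang~\cite{Zhang} & & $1.4884$\\
Yu~\cite{Yu} & & $1.4801$\\
Theorem~\ref{thm:main} & $0.349$ & $1.4602$\\
\hline
\end{tabular}
\caption{Upper bounds on admissible pairs.}\label{tab}
\end{table}

\section{Proof of Theorem~\ref{thm:main}}

We encode subsets of $[n]$ by sign vectors, so that the two families become nonempty sets $A,B\subseteq\{-1,1\}^n$. We shall prove the theorem for every $n$, with $|A|=2^{nR_1}$ and $|B|=2^{nR_2}$; the statement for admissible pairs follows by continuity.

The binary entropy function $h(p)=-p\log_2p-(1-p)\log_2(1-p)$ is measured in bits, while every entropy denoted by $H$ is measured in nats. We make repeated use of the Gibbs variational principle: for a real function $w$ and a distribution $P$ on the same finite set,
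\begin{align}\label{eq:gibbs}
\ln\sum_\omega e^{w(\omega)}\geq H(P)+\E_Pw,
\end{align}
with equality when $P$ is proportional to $e^w$.

\subsection{Motivation}

The equation $x+y=x'+y'$ is equivalent to $y'-x=y-x'$. Hence $(A,B)$ is multiset-union-free if and only if the differences $y-x$, with $x\in A$ and $y\in B$, are all distinct. In that case $(A,-B)$ and $(-A,B)$ are multiset-union-free as well. These standard facts will be used together with the following weighted version of a counting argument of van Tilborg~\cite{Tilborg}. Its case $\theta=0$ appears in~\cite{AKKN}.

\begin{proposition}\label{prop:count}
If $(A,B)$ is multiset-union-free, then for all $\beta\in\mathbb{R}$ and $\theta\in\mathbb{R}^n$,
\begin{align*}
\sum_{x\in A,\,y\in B}e^{\beta\ip{x}{y}+\ip{\theta}{y-x}}\leq\prod_{i=1}^n\left(e^\beta+2e^{-\beta}\cosh2\theta_i\right).
\end{align*}
\end{proposition}
\begin{proof}
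With $d=(y-x)/2\in\{-1,0,1\}^n$, the summand equals $\prod_ie^{\beta(1-2d_i^2)+2\theta_id_i}$. No $d$ occurs twice, and summing over all $d\in\{-1,0,1\}^n$ gives the right-hand side.
\end{proof}

Define
\begin{align*}
Z_\beta(A,B)\triangleq\sum_{x\in A,\,y\in B}e^{\beta\ip{x}{y}}.
\end{align*}
Jensen's inequality gives $Z_\beta(A,B)Z_\beta(A,-B)\geq(|A||B|)^2$. Together with Proposition~\ref{prop:count} for $\theta=0$ and $e^{2\beta}=2$, this is exactly the bound $R_1+R_2\leq\tfrac32$. To do better we need to show that many pairs $(x,y)$ are unusually close. This is the plan of Austrin et al.~\cite{AKKN}, who carried it out with the reverse small-set expansion theorem of~\cite{MORSS}.

There are two obstacles. First, a lower bound on $Z_\beta(A,B)$ in terms of $|A|$ and $|B|$ must allow for opposite Hamming balls, and is therefore weak when both sets are far from full. We overcome this by bounding $Z_\beta(A,B)$ and $Z_\beta(A,-B)$ together. Second, when $A$ is nearly full, the worst $B$ for such estimates is a Hamming ball or sphere. Its coordinates are biased, which the parameter $\theta$ can exploit, but a general $B$ may contain many pieces whose biases cancel. We overcome this by a suitable choice of a distribution on $B$. The next two subsections state the resulting lemmas.

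\subsection{A Symmetrized Expansion Lemma}

The following lemma is proved in Section~\ref{sec:proof_sym}. It applies to arbitrary sets $A,B\subseteq\{-1,1\}^n$.

\begin{lemma}\label{lem:sym}
Let $0\leq p\leq\tfrac12$, and let $(\xi,\zeta)$ be any pair of random signs with $\Pr(\xi=-1)=\tfrac12$ and $\Pr(\zeta=-1)=p$. If $|A||B|\geq2^{n(1+h(p))}$, then for every $\beta\geq0$,
\begin{align*}
\frac{\ln Z_\beta(A,B)+\ln Z_\beta(A,-B)}{2n}\geq H(\xi,\zeta)+\beta\,\E\xi\zeta.
\end{align*}
\end{lemma}

\begin{remark}\label{rem:tight}
With the best choice of $(\xi,\zeta)$ the exponent is sharp. Take $A$ and $B$ to be the Hamming spheres of radii $n/2$ and $pn$ around the all-ones vector. Then $|A||B|=2^{n(1+h(p)-o(1))}$, and grouping the pairs $(x,y)$ by joint type shows that the left-hand side tends to the maximum of the right-hand side.
\end{remark}

\begin{remark}
The proof couples the two sets coordinate by coordinate, as in Marton's method~\cite{Marton}, but reads $A$ from left to right and $B$ from right to left. This is a discrete counterpart of the time-reversed coupling with which Courtade, Fathi and Mikulincer~\cite{CFM} reproved Fathi's symmetrized Talagrand inequality~\cite{Fathi} in Gaussian space. The idea of reversal is theirs. On the cube we also need to compute the joint entropy of the coupling, and to solve the resulting one-coordinate problem.
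\end{remark}

\subsection{A Tilting Lemma}

For a nonempty $B\subseteq\{-1,1\}^n$ and $\theta\in\mathbb{R}^n$, let
\begin{align*}
\Lambda(\theta)\triangleq\ln\sum_{y\in B}e^{\ip{\theta}{y}}.
\end{align*}
Throughout, $U$ is uniformly distributed over $\{-1,1\}^n$, and $\beta_0\triangleq\ln2$. For $\beta=\beta_0$ the $i$th factor in Proposition~\ref{prop:count} equals $2+\cosh2\theta_i$. The next lemma, proved in Section~\ref{sec:proof_tilt}, supplies the $\theta$ that we use.

\begin{lemma}\label{lem:tilt}
For every nonempty $B\subseteq\{-1,1\}^n$ there is a $\theta\in\mathbb{R}^n$ such that
\begin{align*}
\E\Lambda(\beta_0U+\theta)\geq\ln|B|+\sum_{i=1}^n\ln(2+\cosh2\theta_i)-1.349\,n\ln2.
\end{align*}
\end{lemma}

\subsection{Putting it Together}

Let $(A,B)$ be multiset-union-free. We begin with the first bound in Theorem~\ref{thm:main}. Let $p=0.09724$, so that $h(p)=0.46018\ldots<0.4602$, and suppose that $|A||B|\geq2^{n(1+h(p))}$. Give $(\xi,\zeta)$ the distribution
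\begin{align*}
\begin{array}{c|cc}
 & \zeta=-1 & \zeta=1\\ \hline
\xi=-1 & 0.08320 & 0.41680\\
\xi=1 & 0.01404 & 0.48596
\end{array}
\end{align*}
and set $\delta=\Pr(\xi\neq\zeta)=0.43084$. Define $\beta>0$ by $e^{2\beta}=2(1-\delta)/\delta$. Proposition~\ref{prop:count} with $\theta=0$ applies to both $(A,B)$ and $(A,-B)$, so Lemma~\ref{lem:sym} yields
\begin{align*}
H(\xi,\zeta)\leq\ln\left(e^\beta+2e^{-\beta}\right)-\beta(1-2\delta)=-(1-\delta)\ln(1-\delta)-\delta\ln\frac\delta2.
\end{align*}
The right-hand side is less than $0.320775+0.661411=0.982186$. The left-hand side, however, exceeds
\begin{align*}
0.206877+0.364762+0.059892+0.350682=0.982213.
\end{align*}
This contradiction shows that $R_1+R_2<1+h(p)<1.4602$.

For the second bound, take $\theta$ from Lemma~\ref{lem:tilt} and let $X$ be uniform on $A$. Since $\theta$ depends only on $B$, we may replace $A$ by $-A$ if necessary and assume that $\E\ip{\theta}{X}\leq0$. Write $W(x)=\Lambda(\beta_0x+\theta)$. Proposition~\ref{prop:count} and Jensen's inequality give
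\begin{align}\label{eq:upperW}
\ln|A|+\E W(X)\leq\ln\sum_{x\in A}e^{W(x)-\ip{\theta}{x}}\leq\sum_{i=1}^n\ln(2+\cosh2\theta_i).
\end{align}

It remains to pass from $X$ to $U$. Changing one coordinate of $x$ changes $W(x)$ by at most $2\beta_0$. By the bounded differences inequality in its exponential moment form~\cite[Section 6.1]{BLM}, for every $s>0$,
\begin{align*}
\ln\E e^{s(\E W(U)-W(U))}\leq\tfrac12s^2n\beta_0^2.
\end{align*}
Keeping only the outcomes $U\in A$ and using Jensen's inequality, we see that the left-hand side is at least $s(\E W(U)-\E W(X))-n(1-R_1)\ln2$. Optimizing over $s$, we get
\begin{align}\label{eq:transfer}
\E W(U)-\E W(X)\leq n\beta_0\sqrt{2(1-R_1)\ln2}.
\end{align}
Now \eqref{eq:upperW}, \eqref{eq:transfer} and Lemma~\ref{lem:tilt} combine to
\begin{align*}
\ln|A|+\ln|B|\leq n\ln2\cdot\left(1.349+\sqrt{2(1-R_1)\ln2}\right),
\end{align*}
which completes the proof of the theorem.

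\section{Proof of Lemma~\ref{lem:sym}}\label{sec:proof_sym}

For $a\in[-1,1]$, let $P_a(x)=(1+ax)/2$ be the distribution of a random sign with mean $a$. Two power series will be needed, here and in the next section:
\begin{align}
\varphi(t)&\triangleq\ln2-H(P_t)=t\artanh t+\tfrac12\ln(1-t^2)=\sum_{k\geq1}\frac{t^{2k}}{2k(2k-1)},\label{eq:phi}\\
S(t)&\triangleq\frac12\left(1-\frac{(1-t^2)\artanh t}{t}\right)=\sum_{k\geq1}\frac{t^{2k}}{4k^2-1}.\label{eq:S}
\end{align}
Both extend continuously to $[-1,1]$, with $\varphi(1)=\ln2$ and $S(1)=\tfrac12$.

The couplings of $P_a$ and $P_b$ are the nonnegative functions on $\{-1,1\}^2$ of the form
\begin{align}\label{eq:pi}
\pi(x,y)=\frac{(1+ax)(1+by)+\kappa xy}{4}.
\end{align}
Here $\kappa$ is the covariance, so $\E_\pi xy=ab+\kappa$. Let $I(\kappa)=H(P_a)+H(P_b)-H(\pi)$ be the mutual information, and define
\begin{align*}
g_\beta(a,b)\triangleq\max_\kappa\,\{\beta\kappa-I(\kappa)\}.
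\end{align*}
With $\beta$ fixed, let $\pi_{a,b}$ denote a coupling that attains this maximum.

Let $X$ and $Y$ be independent and uniform on $A$ and $B$, and put
\begin{align*}
a_i(x)\triangleq\E[X_i\mid X_{<i}=x_{<i}],\qquad b_i(y)\triangleq\E[Y_i\mid Y_{>i}=y_{>i}],
\end{align*}
with the value $0$ if the conditioning event has probability zero. Note that $a_i$ looks at the earlier coordinates and $b_i$ at the later ones.

\begin{proposition}\label{prop:couple}
For all nonempty $A,B\subseteq\{-1,1\}^n$,
\begin{align*}
\ln Z_\beta(A,B)\geq\ln(|A||B|)+\beta\ip{\E X}{\E Y}+\sum_{i=1}^n\E\,g_\beta\big(a_i(X),b_i(Y)\big).
\end{align*}
\end{proposition}
\begin{proof}
For $x,y\in\{-1,1\}^n$ define
\begin{align}\label{eq:P}
P(x,y)\triangleq\prod_{j=1}^n\pi_{a_j(x),b_j(y)}(x_j,y_j).
\end{align}
The $j$th factor depends only on $x_{\leq j}$ and $y_{\geq j}$. In particular $x_n$ occurs only in the last factor, and summing over $x_n$ turns that factor into $P_{b_n(y)}(y_n)$, which does not involve $x$. After that $x_{n-1}$ occurs only in factor $n-1$, and so on. Summing over all of $x$ in this way leaves $\prod_jP_{b_j(y)}(y_j)=\Pr(Y=y)$. Likewise, summing over $y_1,y_2,\ldots,y_n$ in this order leaves $\Pr(X=x)$. Thus $P$ is a probability distribution supported on $A\times B$.

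Now fix $i$, sum over $x_n,\ldots,x_{i+1}$, and then sum over $y_1,\ldots,y_{i-1}$. The same reasoning gives
\begin{align*}
P(x_{\leq i},y_{\geq i})=\Pr(X_{<i}=x_{<i})\cdot\Pr(Y_{>i}=y_{>i})\cdot\pi_{a_i(x),b_i(y)}(x_i,y_i).
\end{align*}
So under $P$ the vectors $x_{<i}$ and $y_{>i}$ are \textit{independent}, with the same laws as $X_{<i}$ and $Y_{>i}$, and given these vectors the pair $(x_i,y_i)$ has law $\pi_{a_i,b_i}$.

Abbreviate $a_i=a_i(X)$ and $b_i=b_i(Y)$, and let $\kappa_i$ and $I_i$ be the covariance and the mutual information of $\pi_{a_i,b_i}$. Taking logarithms in~\eqref{eq:P} and using the chain rule for $H(X)$ and for $H(Y)$, we obtain
\begin{align*}
H(P)=\sum_i\E H(\pi_{a_i,b_i})=\sum_i\E\big[H(P_{a_i})+H(P_{b_i})-I_i\big]=\ln(|A||B|)-\sum_i\E I_i.
\end{align*}
By independence, $\E_Px_iy_i=\E[a_ib_i+\kappa_i]=\E X_i\,\E Y_i+\E\kappa_i$. The claim follows from~\eqref{eq:gibbs} with $w=\beta\ip{x}{y}$ on $A\times B$.
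\end{proof}

We turn to the one-coordinate problem. For $0\leq v\leq1$ and $\beta\geq 0$ let
\begin{align*}
G_\beta(v)\triangleq\int_0^\beta\left(\coth2t-\sqrt{\coth^22t-v}\right)dt.
\end{align*}
The integrand is nondecreasing and convex in $v$, and hence so is $G_\beta$.

\begin{proposition}\label{prop:one}
For all $a,b\in[-1,1]$ and $\beta\geq0$,
\begin{align*}
\tfrac12\big(g_\beta(a,b)+g_\beta(a,-b)\big)\geq G_\beta\big((1-a^2)(1-b^2)\big).
\end{align*}
Moreover, $g_\beta(0,b)=G_\beta(1-b^2)$.
\end{proposition}
\begin{proof}
Let $v=(1-a^2)(1-b^2)$. If $v=0$, the only coupling has $\kappa=0$ and all the terms vanish. Suppose $v>0$. Then
\begin{align*}
I'(\kappa)=\frac14\ln\frac{\pi(1,1)\pi(-1,-1)}{\pi(1,-1)\pi(-1,1)}=\frac14\ln\frac{v+2\kappa(1+ab)+\kappa^2}{v-2\kappa(1-ab)+\kappa^2},
\end{align*}
which increases from $-\infty$ to $\infty$ over the allowed range of $\kappa$. The maximizer $\kappa_t$ in the definition of $g_t(a,b)$ is therefore the solution of $I'(\kappa)=t$. It satisfies $\frac{d}{dt}g_t=\kappa_t$, and $g_0=0$. For $t>0$ we have $\kappa_t>0$, and the equation $I'(\kappa)=t$ rearranges to
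\begin{align*}
\kappa^2-2w\kappa+v=0,\qquad w=\coth2t-ab.
\end{align*}
The two roots have product $v$. Nonnegativity in~\eqref{eq:pi} forces $\kappa\leq\min\{(1+a)(1-b),(1-a)(1+b)\}\leq\sqrt v$, so $\kappa_t$ is the smaller root:
\begin{align*}
g_\beta(a,b)=\int_0^\beta\left(w-\sqrt{w^2-v}\right)dt.
\end{align*}
For $a=0$ this is $G_\beta(v)$. In general, replacing $b$ by $-b$ leaves $v$ unchanged and replaces $w$ by $\coth2t+ab$. Both values of $w$ are at least $1-|ab|\geq\sqrt v$, and the function $w\mapsto w-\sqrt{w^2-v}$ is convex on $[\sqrt v,\infty)$. Averaging proves the inequality.
\end{proof}

To convert variances into entropies, define $\psi:[0,\infty)\to[0,1]$ by $\psi(\varphi(c))=1-c^2$ for $0\leq c\leq1$, and $\psi(s)=0$ for $s\geq\ln2$.

\begin{proposition}\label{prop:psi}
The function $\psi$ is nonincreasing and convex, and for all $a,b\in[-1,1]$,
\begin{align*}
(1-a^2)(1-b^2)\geq\psi\big(\varphi(a)+\varphi(b)\big).
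\end{align*}
\end{proposition}
\begin{proof}
By~\eqref{eq:phi}, $\varphi(c)$ is an increasing convex function of $c^2$. Its inverse is increasing and concave, so $\psi$ decreases to $0$ and is convex on $[0,\ln2]$. Extending it by zero preserves convexity.

Define $c\in[0,1]$ by $1-c^2=(1-a^2)(1-b^2)$. It suffices to show that $\varphi(c)\leq\varphi(a)+\varphi(b)$, which is clear if $|a|=1$ or $|b|=1$. Otherwise, consider $\varphi(t)$ as a function of $r=-\ln(1-t^2)\in[0,\infty)$. Its derivative in $r$ is $(1-t^2)\artanh(t)/(2t)=\tfrac12-S(t)$, which decreases with $r$. So this function is concave and vanishes at $r=0$, and it is therefore subadditive.
\end{proof}

We can now finish the proof. Apply Proposition~\ref{prop:couple} to $(A,B)$ and to $(A,-B)$. Negating $Y$ changes the sign of $\E Y$ and of each $b_i$, so the inner products cancel in the average. By Propositions~\ref{prop:one} and~\ref{prop:psi}, and Jensen's inequality for the convex function $G_\beta\circ\psi$,
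\begin{align*}
\frac{\ln Z_\beta(A,B)+\ln Z_\beta(A,-B)}{2n}&\geq\frac{\ln(|A||B|)}{n}+\frac1n\sum_i\E\,G_\beta\big(\psi(\varphi(a_i)+\varphi(b_i))\big)\\
&\geq(1+h(p))\ln2+G_\beta(\psi(\bar s)),
\end{align*}
where, by the chain rule,
\begin{align*}
\bar s=\frac1n\sum_i\E[\varphi(a_i)+\varphi(b_i)]=2\ln2-\frac{\ln(|A||B|)}{n}\leq(1-h(p))\ln2=\varphi(1-2p).
\end{align*}
Consequently $G_\beta(\psi(\bar s))\geq G_\beta(1-(1-2p)^2)=g_\beta(0,1-2p)$. The law of $(\xi,\zeta)$ is a coupling of $P_0$ and $P_{1-2p}$ with covariance $\E\xi\zeta$, so
\begin{align*}
g_\beta(0,1-2p)\geq\beta\,\E\xi\zeta+H(\xi,\zeta)-(1+h(p))\ln2.
\end{align*}
This proves Lemma~\ref{lem:sym}.

\section{Proof of Lemma~\ref{lem:tilt}}\label{sec:proof_tilt}

For a distribution $\nu$ on $B$, let $m(\nu)\in[-1,1]^n$ be its mean vector. Put $\lambda=\tfrac15$, and choose a distribution $\mu$ on $B$ that maximizes $H(\nu)+\lambda\|m(\nu)\|^2$, where the norm is Euclidean. Write
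\begin{align*}
m\triangleq m(\mu),\qquad M\triangleq\|m\|^2/n,\qquad V\triangleq1-M.
\end{align*}
Thus every distribution $\nu$ on $B$ satisfies
\begin{align}\label{eq:extremal}
H(\nu)+\lambda\|m(\nu)\|^2\leq H(\mu)+\lambda nM.
\end{align}
In particular, the uniform distribution gives
\begin{align}\label{eq:size}
\ln|B|\leq H(\mu)+\lambda nM.
\end{align}
The distribution $\mu$ charges every point of $B$: moving mass $\varepsilon$ to a point outside the support would gain entropy of order $\varepsilon\ln(1/\varepsilon)$ and change the quadratic term by only $O(\varepsilon)$.

\begin{remark}
Inequality~\eqref{eq:extremal} says that additional bias must be paid for in entropy. It is similar in spirit to the entropic independence of Anari, Jain, Koehler, Pham and Vuong~\cite{AJKPV}, though here it holds by the choice of $\mu$. The one-coordinate computation in Proposition~\ref{prop:ode} below is of the kind used in the cavity method for spin systems.
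\end{remark}

Let $\nu_\theta(y)=e^{\ip{\theta}{y}-\Lambda(\theta)}$ for $y\in B$, so that $\nabla\Lambda(\theta)=m(\nu_\theta)$. Define
\begin{align}\label{eq:Phi}
\Phi(\beta)\triangleq\min_{\theta\in\mathbb{R}^n}\big\{\E\Lambda(\beta U+\theta)-\ip{\theta}{m}\big\}.
\end{align}
The minimum is attained. Indeed, the expression in braces equals $\E\ln\sum_{y\in B}e^{\beta\ip{U}{y}+\ip{\theta}{y-m}}$, so it depends only on the projection of $\theta$ on the span of $B-m$. For nonzero $\theta$ in this span we have $\max_{y\in B}\ip{\theta}{y-m}>0$, because $\mu$ has full support and mean $m$. Hence the expression tends to infinity with $\|\theta\|$ on the span.

The expression is also jointly convex in $(\beta,\theta)$. So $\Phi$ is a finite convex function on $\mathbb{R}$, and in particular it is locally Lipschitz and differentiable almost everywhere. Furthermore $\Phi(0)=H(\mu)$. The inequality $\Phi(0)\geq H(\mu)$ follows from~\eqref{eq:gibbs}. Conversely, a minimizer $\theta$ at $\beta=0$ has $m(\nu_\theta)=m$, so $\Phi(0)=H(\nu_\theta)\leq H(\mu)$ by~\eqref{eq:extremal}. Our task is to bound from below the function
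\begin{align*}
f(\beta)\triangleq\frac{\Phi(\beta)-H(\mu)}{n},\qquad f(0)=0.
\end{align*}

\begin{proposition}\label{prop:ode}
At every $\beta>0$ where $f$ is differentiable, $\kappa=f'(\beta)$ satisfies
\begin{align}\label{eq:ode}
\lambda\left(V-2\kappa\coth2\beta+2\kappa^2\right)\leq\beta\kappa-f(\beta).
\end{align}
\end{proposition}
\begin{proof}
Let $\theta$ attain the minimum in~\eqref{eq:Phi} at $\beta$, and put $q(u)=m(\nu_{\beta u+\theta})$ for $u\in\{-1,1\}^n$. Stationarity in $\theta$ gives $\E q(U)=m$. The smooth function $\beta'\mapsto\E\Lambda(\beta'U+\theta)-\ip{\theta}{m}$ lies above $\Phi$ and touches it at $\beta$, so $n\kappa=\E\ip{U}{q(U)}$. Therefore
\begin{align*}
\E H(\nu_{\beta U+\theta})=\E\big[\Lambda(\beta U+\theta)-\ip{\beta U+\theta}{q(U)}\big]=\Phi(\beta)-n\beta\kappa.
\end{align*}
Applying~\eqref{eq:extremal} to each $\nu_{\beta u+\theta}$ and averaging over $u$, we get
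\begin{align}\label{eq:leak}
\lambda\left(\tfrac1n\E\|q(U)\|^2-M\right)\leq\beta\kappa-f(\beta).
\end{align}

Now fix $i$ and all the coordinates of $u$ except the $i$th. Let $q_+$ and $q_-$ be the values of $q_i(u)$ for $u_i=1$ and $u_i=-1$, and let $k=(q_+-q_-)/2$. Under $\nu_{\beta u+\theta}$, the odds of $y_i=1$ against $y_i=-1$ depend on $u_i$ only through a factor $e^{2\beta u_i}$. Hence $q_\pm=\tanh(r\pm\beta)$ for some $r\in[-\infty,\infty]$. The subtraction formula for $\tanh$ gives $1-q_+q_-=2k\coth2\beta$, which also holds when $r$ is infinite. It follows that
\begin{align*}
\frac{q_+^2+q_-^2}{2}=q_+q_-+2k^2=1-2k\coth2\beta+2k^2.
\end{align*}
The average of $k$ over $i$ and over the other coordinates is $\frac1n\E\ip{U}{q(U)}=\kappa$, so the average of $k^2$ is at least $\kappa^2$. Thus $\frac1n\E\|q(U)\|^2\geq1-2\kappa\coth2\beta+2\kappa^2$, and~\eqref{eq:ode} follows from~\eqref{eq:leak}.
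\end{proof}

\begin{proposition}\label{prop:sub}
Let $\gamma=\sqrt{7+\tfrac92M}$. Then for all $\beta\geq0$,
\begin{align*}
f(\beta)\geq\bar f(\beta)\triangleq\frac{V}{\gamma^2}\ln\cosh\gamma\beta.
\end{align*}
\end{proposition}
\begin{proof}
We first show that $\bar\kappa=\bar f'(\beta)$ satisfies the reverse of~\eqref{eq:ode}, namely
\begin{align}\label{eq:reverse}
\lambda\left(V-2\bar\kappa\coth2\beta+2\bar\kappa^2\right)\geq\beta\bar\kappa-\bar f(\beta)\qquad(\beta>0).
\end{align}
Put $s=\gamma\beta$, $t=\tanh s$ and $z=2/\gamma$. Then $\bar\kappa=Vt/\gamma$ and $\beta\bar\kappa-\bar f(\beta)=V\varphi(t)/\gamma^2$. Since $\lambda=\tfrac15$, it suffices to prove that
\begin{align}\label{eq:reduced}
\gamma^2\big(1-zt\coth zs\big)+2Vt^2\geq5\varphi(t).
\end{align}
The expansion $x\coth x=1+\sum_{k\geq1}2x^2/(x^2+k^2\pi^2)$ shows that $z\coth zs$ is a concave function of $z^2$. Its tangent at $z^2=1$ gives
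\begin{align*}
z\coth zs\leq\coth s-\frac{1-z^2}{2}\left(\coth s-\frac{s}{\sinh^2s}\right).
\end{align*}
Multiplying by $t$ and using~\eqref{eq:S}, we find that $1-zt\coth zs\geq(1-z^2)S(t)$. As $\gamma^2(1-z^2)=3+\tfrac92M$, inequality~\eqref{eq:reduced} follows from
\begin{align*}
\left(3+\tfrac92M\right)S(t)+2(1-M)t^2-5\varphi(t)\geq0.
\end{align*}
This expression is linear in $M$, so we need only check the endpoints. For $M=1$, all the coefficients of the series $\tfrac{15}2S-5\varphi$ are nonnegative, because $\frac{2k}{2k+1}\geq\frac23$. For $M=0$, all the coefficients of $3S+2t^2-5\varphi$ beyond that of $t^2$ are negative. Hence $(3S+2t^2-5\varphi)/t^2$ is smallest at $t=1$, where it equals $\tfrac72-5\ln2>0$. This proves~\eqref{eq:reverse}.

Let $\Delta=\bar f-f$. Subtracting~\eqref{eq:reverse} from~\eqref{eq:ode} shows that for almost every $\beta>0$,
\begin{align*}
(\bar\kappa-\kappa)\big(\beta+2\lambda(\coth2\beta-\kappa-\bar\kappa)\big)\leq\Delta(\beta).
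\end{align*}
If $\kappa<\bar\kappa$, then $\kappa+\bar\kappa<2/\sqrt7<\tfrac45$, and the second factor exceeds $\tfrac2{25}$. Thus $\Delta'\leq\tfrac{25}2\max\{\Delta,0\}$ almost everywhere. Since $\Delta$ is locally Lipschitz and $\Delta(0)=0$, Gr\"onwall's inequality gives $\Delta\leq0$.
\end{proof}

We now choose $\theta=\tfrac34m$. Comparing Taylor coefficients, with $3\,(2k)!\geq6^kk!$ for $k\geq1$, gives $2+\cosh x\leq3e^{x^2/6}$. Hence
\begin{align*}
\ip{\theta}{m}-\sum_i\ln(2+\cosh2\theta_i)\geq\ip{\theta}{m}-\tfrac23\|\theta\|^2-n\ln3=n\left(\tfrac38M-\ln3\right).
\end{align*}
By~\eqref{eq:Phi} we have $\E\Lambda(\beta_0U+\theta)\geq H(\mu)+nf(\beta_0)+\ip{\theta}{m}$. Using~\eqref{eq:size} and $\tfrac38-\lambda=0.175$, we conclude that
\begin{align}\label{eq:almost}
\E\Lambda(\beta_0U+\theta)-\sum_i\ln(2+\cosh2\theta_i)\geq\ln|B|+n\big(f(\beta_0)+0.175M-\ln3\big).
\end{align}

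It remains to eliminate $M$. Proposition~\ref{prop:sub} states that $f(\beta_0)\geq(1-M)\,T(7+\tfrac92M)$, where
\begin{align*}
T(r)\triangleq\frac{\ln\cosh(\beta_0\sqrt r)}{r}=\int_0^{\beta_0}\frac{\tanh(s\sqrt r)}{\sqrt r}\,ds.
\end{align*}
The function $T$ is convex, because $\tanh(x)/x=\sum_{k\geq1}8/((2k-1)^2\pi^2+4x^2)$ is convex in $x^2$. Since $\cosh3\beta_0=\tfrac{65}{16}$ and $\tanh3\beta_0=\tfrac{63}{65}$,
\begin{align*}
T(9)=\tfrac19\ln\tfrac{65}{16}=0.155755\ldots,\qquad T'(9)=\tfrac1{81}\left(\tfrac{189}{130}\ln2-\ln\tfrac{65}{16}\right)=-0.004865\ldots
\end{align*}
The tangent at $r=9$ therefore gives $T(7+\tfrac92M)\geq0.1654-0.0219M$, and so
\begin{align*}
f(\beta_0)+0.175M\geq0.1654-0.0123M+0.0219M^2\geq0.1654-\frac{0.0123^2}{4\cdot0.0219}>0.1636.
\end{align*}
Finally, $\ln3-0.1636=0.93501\ldots$ is less than $1.349\ln2=0.93505\ldots$, and Lemma~\ref{lem:tilt} follows from~\eqref{eq:almost}.

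\section{Discussion}

Both bounds use the multiset-union-free property only through Proposition~\ref{prop:count} and the freedom to negate one of the sets. For the bound on the sum, the main point is that reading the two sets in opposite orders makes their conditional biases independent, while the joint entropy of the coupling still splits over the coordinates. For the bound near $R_1=1$, the main point is the choice of $\mu$: either its bias is large, and $\theta$ profits from it, or its bias is small, and~\eqref{eq:extremal} forces $f$ to grow quickly.

We do not expect either constant to be optimal. In view of Remark~\ref{rem:tight}, Lemma~\ref{lem:sym} cannot be improved, and numerically its combination with the case $\theta=0$ of Proposition~\ref{prop:count} stops at about $1.46015$. However, the pair that makes the lemma tight has one set of rate $1$, which is just where Lemma~\ref{lem:tilt} does much better. Concatenating that pair with a copy in which the two sets are exchanged moves the obstruction to $R_1=R_2$. A further gain on the sum along these lines would thus seem to require a version of Lemma~\ref{lem:tilt} in which each of the two sets is nearly uniform on only part of the coordinates.

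\end{document}
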